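# Indecomposable involutive solutions of the Yang–Baxter equation with abelian permutation group: complete invariants and growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jedlička, Pilitowska and Zamojska-Dzienio found a complete system of invariants for finite indecomposable involutive solutions with cyclic permutation group. We extend this to all abelian permutation groups and all multipermutation levels. For $p$-groups of rank at most $p-2$ the invariants are described by linear algebra, and in rank two by closed formulas. We also prove a mass formula. The number of these solutions of size $p^n$ is shown to be $p^{n+O(n^{2/3})}$, and the order of the error term is exact for large $p$.

## 1. Introduction

A *solution* is a finite non-degenerate involutive set-theoretic solution $(X,\sigma,\tau)$ of the Yang–Baxter equation. It is determined by the permutations $\sigma_b$, $b\in X$, which generate its permutation group $\mathcal G(X)$. We call $X$ *abelian* if it is indecomposable and $\mathcal G(X)$ is abelian. The classification of abelian solutions reduces to prime-power size (Section 2).

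### Previous results

* Jedlička, Pilitowska and Zamojska-Dzienio [JPZ2], correcting a result of Rump, gave a complete system of three numerical invariants when $\mathcal G(X)$ is cyclic. There are about $p^{\lfloor n/2\rfloor}$ such solutions of size $p^n$. In [JPZ1] they classified the abelian solutions of multipermutation level at most 2.
* Castelli and Trappeniers [CT] obtained every abelian solution from a family of matrices, in which different matrices may give isomorphic solutions. They accounted for these isomorphisms and counted the classes for levels 2 and 3. This is the strongest general result I know.
* Darlington and Wiertel [DW] classified the indecomposable solutions with $|\mathcal G(X)|=p^3$, $p$ odd.

We give a list without repetitions for every abelian group and every level, and determine how fast it grows.

### The invariants

Let $\mathbb Z_p$ be the ring of $p$-adic integers, with valuation $\operatorname{val}$. Put $R=\mathbb Z_p[[x]]$, $\mathfrak m=(p,x)$ and $\partial=d/dx$. For an ideal $J\subseteq R$ of finite index, let $X(J)$ be the set $R/J$ with
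$$\sigma_b(c)=1+c+xb+xc+x^2bc .$$

Fix a partition $\mu=(\mu_1\ge\dots\ge\mu_r>0)$ of $n$. Put $\mu_{r+1}=0$ and $d_j=\mu_j-\mu_{j+1}$. An ideal $J$ has *type* $\mu$ and *rank* $r$ if $R/J\cong\bigoplus_i\mathbb Z/p^{\mu_i}$ as a group. An abelian solution has *type* $\mu$ if this group is the additive group of its permutation brace.

An *array* is a family of integers $a=(a_{ij})_{1\le i\le j\le r}$ with
$$0\le a_{ij}<p^{d_j},\qquad p\mid a_{ij}\ \text{ whenever }\mu_i=\mu_j .$$
It defines polynomials and an ideal:
$$P_0=1,\qquad P_j=xP_{j-1}-\sum_{i\le j}a_{ij}\,p^{\mu_i-\mu_j}P_{i-1},\qquad J(a)=(p^{\mu_1}P_0,\dots,p^{\mu_r}P_{r-1},P_r).\tag{1}$$
For $1\le j\le r$, put
$$L_j=(p^{\mu_i-\mu_j}P_{i-1}: i\le j),\qquad H_j=\{g\in x^2R: g\,\partial(L_j)\subseteq L_j\}.$$
For $g\in H_j$ there is a unique $b(g)\in\mathbb Z_p^j$ with
$$gP_j'\equiv\sum_{i\le j}b_i(g)\,p^{\mu_i-\mu_j}P_{i-1}\pmod{P_j}$$
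(see Section 3). Let $\Lambda_j=b(H_j)+p^{d_j}\mathbb Z_p^j$. A nonzero vector $b$ *leads at* $i$ if $i$ minimises $(\operatorname{val}b_i,\mu_i,i)$ lexicographically. Put
$$e_{ij}(a)=\min\{\operatorname{val}b_i:\ b\in\Lambda_j\text{ leads at }i\}\le d_j .$$
It suffices to use $g=x^2f$ with $\deg f<j$, so these numbers are found by Gaussian elimination. Call $a$ *reduced* if $a_{ij}<p^{e_{ij}(a)}$ for all $i\le j$.

**Theorem A.** *Let $r<p$. Then $a\mapsto X(J(a))$ is a bijection from the reduced arrays to the isomorphism classes of abelian solutions of type $\mu$, and*
$$|\operatorname{Aut}X(J(a))|=p^{\sum e_{ij}(a)}.$$
*If $r\le p-2$, these are exactly the indecomposable solutions with permutation group $\bigoplus_i\mathbb Z/p^{\mu_i}$.*

For $r=1$ we have $J=(p^n,x-u)$, and the condition is $u<p^{\min(n,2\operatorname{val}u)}$. The solution $\mathcal K(p^n,t,a)$ of [JPZ2] is isomorphic to $X(J)$ with $u=ta$. So the case $r=1$ gives their invariants $t$ and $a \bmod\gcd(t,p^n/t)$. The next case also has a closed form.

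**Theorem B.** *Let $p\ge5$, $k\ge1$ and $h\ge0$. Consider integers $u,v,w\ge0$ such that $p$ divides $u$, $v$ and $W:=p^hw$. Put*
$$\varepsilon=\min(h,2\operatorname{val}u),\qquad \kappa=u^2+v^2+2W,$$
$$\eta=(3u+v)W+u^2(u-v),\qquad \bar\eta=(u+3v)W+v^2(v-u),$$
$$\alpha=\min(\operatorname{val}\eta-\varepsilon,\ \operatorname{val}(\kappa w)),\qquad \beta=\min(\operatorname{val}\kappa+h-\varepsilon,\ \operatorname{val}\bar\eta),$$
$$\gamma=\operatorname{val}\big((uv-W)^2((u-v)^2+4W)\big)-\varepsilon .$$
*Let $(\alpha^*,\beta^*)=(\gamma-\beta,\beta)$ if $\beta<\alpha$, or if $\beta=\alpha$ and $h>0$. Otherwise let $(\alpha^*,\beta^*)=(\alpha,\gamma-\alpha)$. Here $\infty-\infty=\infty$. Then the triples with*
$$u<p^{\varepsilon},\qquad v<p^{\min(k,\beta^*)},\qquad w<p^{\min(k,\alpha^*)}$$
*correspond bijectively to the isomorphism classes of indecomposable solutions with permutation group $\mathbb Z/p^{k+h}\times\mathbb Z/p^k$. The solution attached to a triple is $X(J)$, where*
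$$J=\big(p^{k+h},\ p^k(x-u),\ (x-u)(x-v)-W\big).$$

For $r\ge p$ we obtain invariants by an elimination procedure. *Normal* arrays are defined in Section 4. For $r<p$ they are the reduced arrays.

**Theorem C.** *For all $p$ and $\mu$, each abelian solution of type $\mu$ is isomorphic to $X(J(a))$ for exactly one normal array $a$. This array can be computed from any array representing the solution in time polynomial in $n$ and $p$.*

In the cases not covered by Theorem A we have $p\le n$, so the time is polynomial in $n$.

Let $A(p^n)$ be the number of isomorphism classes of abelian solutions of size $p^n$.

**Theorem D.**

1. *Summing over isomorphism classes of abelian solutions, we have, for all $p$ and $\mu$,*
$$\sum_{X\text{ of type }\mu}\frac1{|\operatorname{Aut}X|}=p^{-r},\qquad\text{and}\qquad \sum_{X}\frac{|X|^{-s}}{|\operatorname{Aut}X|}=\prod_{k\ge1}\zeta(ks+1)\quad(\operatorname{Re}s>0).$$
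2. *There is an absolute constant $C$ such that, for all $p$ and $n$,*
$$n-\tfrac32n^{2/3}-C\sqrt n\ \le\ \log_pA(p^n)\ \le\ n+C\sqrt n .$$
3. *There is an absolute constant $C$ such that, for each $n$ and all primes $p\ge p_0(n)$,*
$$\log_pA(p^n)\le n-\tfrac32(n/2)^{2/3}+Cn^{1/3}.$$

Thus $A(p^n)=p^{\,n-\Theta(n^{2/3})}$ when $p$ is large in terms of $n$. I do not determine the constant in the second term, and I do not know whether part 3 holds for small $p$.

## 2. Solutions as ideals

This section reformulates known facts (compare [CT]). We use the following case of [BCJ, Theorems 3.1 and 4.1], restated in [CT, Section 2].

> Let $B$ be a left brace and let the $\lambda$-orbit of $\xi\in B$ generate $(B,+)$. Then $\sigma_b(c)=\lambda_b(\xi)\circ c$ defines an indecomposable solution on $B$ with regular permutation group and permutation brace $B$. Every indecomposable solution with regular permutation group arises in this way. The isomorphisms between the solutions of $(B,\xi)$ and $(\tilde B,\tilde\xi)$ are exactly the maps $b\mapsto\psi(b)\circ z$, where $\psi:B\to\tilde B$ is a brace isomorphism, $z\in\tilde B$ and $\psi(\xi)=\lambda_z(\tilde\xi)$.

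A transitive abelian permutation group is regular. A finite brace with abelian multiplicative group is a commutative nilpotent ring $(B,+,*)$, with $b\circ c=b+c+b*c$ and $\lambda_b(c)=c+b*c$ [R]. The condition on $\xi$ reads $B=\mathbb Z\xi+B*\xi$. By nilpotency, it says that $\xi$ generates the ring. The pairs $(B,\xi)$ and the isomorphisms above split into primary components, so we may assume $|B|=p^n$.

Let $N$ be the group of automorphisms $\varphi_g:f(x)\mapsto f(x+g)$ of $R$, where $g\in x^2R$.

**Lemma 1.** *The map $J\mapsto X(J)$ induces a bijection from the $N$-orbits of ideals of type $\mu$ to the isomorphism classes of abelian solutions of type $\mu$. Moreover*
$$|\operatorname{Aut}X(J)|=\#\{z\in R/J:\varphi_{x^2z}(J)=J\}=p^n/|N\cdot J|.$$

*Proof.* Make $B$ an $R$-module by letting $x$ act as multiplication by $\xi$. It is generated by $\xi$. Let $J$ be its annihilator. Then $(B,\xi)$ is isomorphic to $(R/J,1)$ with $b*c=xbc$. Hence isomorphism classes of pairs correspond bijectively to ideals, and the solution of this pair is $X(J)$.

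In $R/\tilde J$, the $*$-multiplication by the generator $\lambda_z(1)=1+xz$ is ordinary multiplication by $x+x^2z$. So the ideal attached to $(R/\tilde J,\lambda_z(1))$ is $\varphi_{x^2z}^{-1}(\tilde J)$. A ring isomorphism is determined by the image of a generator. Therefore the isomorphisms $X(J)\to X(\tilde J)$ correspond bijectively to the $z\in R/\tilde J$ with $\varphi_{x^2z}^{-1}(\tilde J)=J$. This proves the bijection and the first equality. Summing over the ideals $J$ in one orbit gives the second. ∎

The next lemma is essentially a case of the main theorem of [FCC].

**Lemma 2.** *If one of the groups $(R/J,+)$ and $\mathcal G(X(J))\cong(R/J,\circ)$ has rank at most $p-2$, then they are isomorphic.*

*Proof.* Let $r$ be the additive rank, so that $J+pR=(p,x^r)$, and let $m=\min(r,p-1)$. The map $b\mapsto1+xb$ sends $(R/J,\circ)$ onto $1+x\mathbb F_p[x]/(x^{m+1})$, which is elementary abelian of rank $m$. So $r\le p-2$ under either hypothesis.

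Hence $x^{p-1}\in pxR+J$. The $p$-th $\circ$-power of $b$, which is $\sum_{k=1}^p\binom pkx^{k-1}b^k$, is therefore $pb$ times a unit of $R/J$. So every element has the same order in the two abelian groups, and they are isomorphic. ∎

## 3. Arrays

For $0\ne f\in R$ write $f=p^ef_0$, where $f_0\bmod p$ is nonzero of $x$-adic order $i$, and put $\nu(f)=(e,i)$. With the lexicographic order, $\nu$ is an $N$-invariant valuation.

Each $P_j$ is monic of degree $j$ and congruent to $x^j$ modulo $p$. By Weierstrass division,
$$R=\mathbb Z_pP_0\oplus\dots\oplus\mathbb Z_pP_{j-1}\oplus P_jR.\tag{2}$$
Nonzero elements of different summands have different values of $\nu$. So the value of an element is the least value of its components.

Put $K_s=(J:p^s)=\{f:p^sf\in J\}$. Then $R/K_s\cong p^s(R/J)$.

**Lemma 3.** *The map $a\mapsto J(a)$ is a bijection from arrays to ideals of type $\mu$. There are $p^{n-r}$ arrays. For $J=J(a)$ and $\mu_{j+1}\le s\le\mu_j$,*
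$$K_s=\bigoplus_{l\le j}\mathbb Z_p\,p^{\mu_l-s}P_{l-1}\ \oplus\ P_jR.\tag{3}$$

This is an arithmetic analogue of the cells in [CV]. The total number of ideals of index $p^n$ goes back to Lustig [L].

*Proof.* By (1), the module $\bigoplus_l\mathbb Z_pp^{\mu_l}P_{l-1}\oplus P_rR$ is closed under multiplication by $x$. It therefore equals $J(a)$, which has type $\mu$ by (2). In (3) the right side is contained in the left and has the same index.

Conversely, let $J$ have type $\mu$. Then $p^{\mu_1}P_0\in J$. Suppose that columns $1,\dots,j-1$ have been chosen with $p^{\mu_l}P_{l-1}\in J$ for $l\le j$. We show that exactly one choice of column $j$ gives $p^{\mu_{j+1}}P_j\in J$. If $d_j=0$, the only available column is zero, and it works.

Let $d_j>0$ and $s=\mu_{j+1}$. Then $K_s$ has rank $j$. By Weierstrass preparation it contains a monic $Q\equiv x^j\pmod p$ of degree $j$. Comparing indices gives (3) with $Q$ in place of $P_j$. The polynomial $p^{d_j}(xP_{j-1}-Q)$ lies in $K_s$ and has degree less than $j$. Hence
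$$xP_{j-1}-Q=\sum_{l\le j}a_{lj}p^{\mu_l-\mu_j}P_{l-1},\qquad a_{lj}\in\mathbb Z_p .$$
The left side is divisible by $p$, so $p\mid a_{lj}$ if $\mu_l=\mu_j$. The other monic polynomials of degree $j$ in $K_s$ are obtained exactly by changing the $a_{lj}$ by multiples of $p^{d_j}$. This proves the claim.

So there is a unique array with $J(a)\subseteq J$, and equality holds by index.

Finally, $\sum_j jd_j=n$. For each $i$ there is exactly one $j\ge i$ with $\mu_j=\mu_i$ and $d_j>0$. This gives the count. ∎

By (1), $P_j\in L_j$. So $L_j=K_{\mu_j}$, and (3) shows that $b(g)$ is well defined. The proof of Lemma 3 works over any complete discrete valuation ring, with any uniformiser and any choices of representatives for the entries.

## 4. Normal forms: proof of Theorem C

We eliminate digits one at a time. This is the usual strategy for unipotent actions; compare [HH] for plane branches and [M] for Eisenstein polynomials.

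A *position* is a triple $\pi=(j,e,i)$ with $i\le j$ and $0\le e<d_j$. The *digit* of $a$ at $\pi$ is the coefficient of $p^e$ in the base-$p$ expansion of $a_{ij}$. Order the $n$ positions lexicographically by $(j,e,\mu_i,i)$. For a position $\pi$ put
$$s=\mu_j-e-1,\qquad E_l=p^{\mu_l-s-1}P_{l-1}\quad(l\le j),\qquad I_\pi=K_s+\{f:\nu(f)>\nu(E_i)\}.$$
We have $\nu(E_l)=(\mu_l-s-1,l-1)$ and $K_s=\bigoplus_l\mathbb Z_p\,pE_l\oplus P_jR$. So the remark after (2) gives, for $z_l\in\mathbb Z_p$,
$$\sum_l z_lE_l\in I_\pi\iff p\mid z_l\text{ for all }l\text{ with }(\mu_l,l)\le(\mu_i,i).\tag{4}$$

**Lemma 4.** *Two arrays $a,\tilde a$ agree at all positions $(j',e',i')$ with $(j',e')<(j,e)$ if and only if $K_{s+1}=\tilde K_{s+1}$. They agree at all positions $\le\pi$ if and only if, in addition, $I_\pi=\tilde I_\pi$.*

*Proof.* By (3), $K_s$ has type $(\mu_1-s,\dots,\mu_j-s)$. Its array consists of the first $j$ columns of $a$, with the last one reduced modulo $p^{e+1}$. As $(j,e)$ increases, $s$ runs through $\mu_1-1,\dots,0$, and $K_{\mu_1}=R$. The first assertion now follows from Lemma 3, applied to the pair preceding $(j,e)$.

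If $K_{s+1}=\tilde K_{s+1}$, then $P_l=\tilde P_l$ for $l<j$, and
$$P_j-\tilde P_j=\sum_l p^{-e}(\tilde a_{lj}-a_{lj})E_l .$$
The second assertion follows from (4). ∎

By Lemma 3, $N$ acts on arrays. The ideals $K_{s+1}$ and $I_\pi$ depend $N$-equivariantly on $J$. By Lemma 4, $N$ therefore acts on initial segments of the digit sequences. It acts through its image $\bar N$ in $\operatorname{Aut}(R/\mathfrak m^n)$, because $\mathfrak m^n\subseteq J$. This image is a $p$-group, since it is trivial on each $\mathfrak m^k/\mathfrak m^{k+1}$.

Call $\pi$ *movable* for $a$ if $a$ and $\varphi a$ first differ at $\pi$ for some $\varphi\in N$. The set of movable positions is constant on each orbit. Call $a$ *normal* if its digits at all movable positions are zero.

**Existence and uniqueness.** Let $N_\pi\le\bar N$ be the stabiliser of the segment of $a$ before $\pi$. This segment has $1$ or $p$ extensions by one digit. The $p$-group $N_\pi$ permutes them either trivially or transitively, and it acts non-trivially exactly when $\pi$ is movable.

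Going through the positions in order, we can thus make each movable digit zero without changing earlier digits. So every orbit contains a normal array. Two distinct normal arrays in one orbit would first differ at a movable position, where both have digit zero, which is absurd. By Lemma 1, this proves the first assertion of Theorem C.

The same chain of stabilisers shows that
$$|N\cdot a|=p^{\#\{\text{movable positions}\}}.\tag{5}$$

**Computation.** Call $\psi_1,\dots,\psi_m$ a *basis* of a $p$-group if the subgroups $\langle\psi_k,\dots,\psi_m\rangle$ form a composition series of it. The substitutions $x\mapsto x+p^ex^i$ with $i\ge2$ and $e+i<n$, ordered by increasing $e+i$, form a basis of $\bar N$. Indeed, $\varphi_g\mapsto g\bmod\mathfrak m^{k+1}$ is a homomorphism on the subgroup where $g\in\mathfrak m^k$.

Given a basis of $N_\pi$, compute its action on the extensions. This gives a homomorphism $\chi:N_\pi\to\mathbb Z/p$. If $\chi=0$, go to the next position. Otherwise take the last $l$ with $\chi(\psi_l)\ne0$, and do the following.

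* Apply a power of $\psi_l$ to $a$ to make the digit zero.
* Multiply each earlier $\psi_k$ by a power of $\psi_l$ to put it in $\ker\chi$.
* Delete $\psi_l$.

The result is a basis of $\ker\chi$, which is the next stabiliser. There are $n$ steps and $O(n^2)$ basis elements. Each operation is a substitution or linear algebra in $R/\mathfrak m^n$, as in the proof of Lemma 3. So the time is polynomial in $n$ and $p$. ∎

## 5. Linearisation: proof of Theorem A

The key point is that, in rank less than $p$, invariance under a substitution is a linear condition on $g$.

**Lemma 5.** *Let $I$ be an ideal of finite index and rank less than $p$. Let $g\in x^2R$ and $D=g\partial$. Then $\varphi_g(I)=I$ if and only if $D(I)\subseteq I$.*

*Proof.* The case $I=R$ is trivial. Otherwise write $I=J(a)$, of type $\mu$ and rank $r$. Its generators $f_j=p^{\mu_{j+1}}P_j$, $0\le j\le r$, are polynomials of degree less than $p$. Put $D_k=g^k\partial^k$. Then
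$$D_{k+1}=(D-kg')D_k,\qquad \varphi_g(f_j)-f_j=\sum_{k=1}^{p-1}\frac{D_kf_j}{k!}.\tag{6}$$
If $D(I)\subseteq I$, then (6) gives $\varphi_g(I)\subseteq I$, and equality holds by index.

For the converse we use induction on the index. Note that $D$ and multiplication by $g'$ both strictly increase $\nu$.

Let $i$ be maximal with $p^{\mu_1-1}x^i\notin I$, and put $\omega=(\mu_1-1,i)$. Every element of value greater than $\omega$ lies in $I$. Put $F=\{f:\nu(f)\ge\omega\}$ and $I^+=I+F$. Then $\mathfrak mI^+\subseteq I$ and $D(F)\subseteq I$. The ideal $I^+$ is $\varphi_g$-invariant and strictly contains $I$, so it is $D$-stable by induction.

Consider
$$\theta:I^+\to I^+/I,\qquad f\mapsto Df+I .$$
This map is $R$-linear because $D(R)\subseteq\mathfrak m$. It kills $F$ and $\mathfrak mI^+$. By (6), $D_kf_j\in I^+$ and $D_{k+1}f_j+I=\theta(D_kf_j)$. Since $\varphi_g(f_j)-f_j\in I$, we obtain
$$\theta(f_j)=-\theta(h_j),\qquad h_j=\sum_{k=1}^{p-2}\frac{D_kf_j}{(k+1)!}\in I^+,\qquad \nu(h_j)>\nu(f_j).$$

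Suppose that some $\theta(f_j)\neq0$, and choose such a $j$ with $\nu(f_j)$ maximal. Then $\nu(f_j)<\omega$. So $h_j$ is congruent modulo $F$ to some $h\in I$ with $\nu(h)>\nu(f_j)$.

Decompose $h=\sum_l z_lf_l$ according to (3) with $s=0$. Every term has value greater than $\nu(f_j)$. Hence, for each $l$, either $z_l\in\mathfrak m$ or $\nu(f_l)>\nu(f_j)$. In both cases $\theta(z_lf_l)=0$. Thus $\theta(h_j)=0$, a contradiction. So $\theta$ vanishes on $I$, that is, $D(I)\subseteq I$. ∎

*Remark.* The bound on the rank is sharp for every $p$. Let $f$ be the minimal polynomial of a uniformiser $\vartheta$ of a totally ramified cyclic extension of $\mathbb Q_p$ of degree $p$. Any other root of $f$ has the form $\vartheta+g(\vartheta)$ with $g\in x^2R$. Then $\varphi_g$ fixes the ideal $I=(f,p^m)$ of rank $p$, but $gf'\notin I$ for large $m$.

*Proof of Theorem A.* Fix $a$ and $\pi=(j,e,i)$, with the notation of Section 4. The ideals $K_{s+1}$ and $I_\pi$ contain $J(a)$, so Lemma 5 applies to them.

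By (3), $g\partial$ preserves $K_{s+1}$ if and only if $p^{\mu_l}gP_{l-1}'\in J(a)$ for all $l\le j$, and $gP_j'\in K_{s+1}$. The first condition says that $g\in H_j$. The second then says that $p^e\mid b(g)$.

Assume both. Then $g\partial$ maps each $pE_l$ into $K_s$, and it increases $\nu$. So it preserves $I_\pi$ if and only if $gP_j'\in I_\pi$. Modulo $P_j$ we have $gP_j'\equiv\sum_l p^{-e}b_l(g)E_l$. By (4), the condition is that $p^{e+1}\mid b_l(g)$ whenever $(\mu_l,l)\le(\mu_i,i)$.

Together with Lemma 4, this shows that $a$ and $\varphi_ga$ first differ at $\pi$ if and only if $g\in H_j$, the vector $b(g)$ leads at $i$, and $\operatorname{val}b_i(g)=e$. Since $e<d_j$, adding an element of $p^{d_j}\mathbb Z_p^j$ to $b(g)$ does not affect this property. Also $p\Lambda_j\subseteq\Lambda_j$. Hence
$$(j,e,i)\text{ is movable}\iff e_{ij}(a)\le e<d_j .$$

So the normal arrays are exactly the reduced ones, and Theorem C gives the bijection. There are $n-\sum e_{ij}(a)$ movable positions, so (5) and Lemma 1 give the order of the automorphism group. The last assertion is Lemma 2. ∎

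## 6. Rank two: proof of Theorem B

Apply Theorem A to $\mu=(k+h,k)$, with $a_{11}=u$, $a_{22}=v$ and $a_{12}=w$. Then $P_1=x-u$ and $P_2=(x-u)(x-v)-W$.

For $j=1$ we have $H_1=x^2R$ and $b(g)=g(u)$. Hence $e_{11}=\varepsilon$.

For $j=2$ we have $L_2=(p^h,P_1)$, so $H_2=\{g\in x^2R:p^h\mid g(u)\}$. Modulo $x^2P_2R$, this is spanned over $\mathbb Z_p$ by $p^{h-\varepsilon}x^2$ and $x^2P_1$. Modulo $P_2$,
$$P_1^2\equiv(v-u)P_1+W,\qquad x^2\equiv(u+v)P_1+u^2+W,\qquad P_2'=2P_1+u-v .$$
Multiplying out gives
$$x^2P_2'\equiv\eta+\kappa P_1,\qquad x^2P_1P_2'\equiv\kappa W+\bar\eta P_1 .$$
So $b(H_2)$ is spanned by the columns of
$$\begin{pmatrix}p^{-\varepsilon}\eta&\kappa w\\ p^{h-\varepsilon}\kappa&\bar\eta\end{pmatrix}.$$

The least valuations in the two rows are $\alpha$ and $\beta$. The determinant is $p^{-\varepsilon}$ times the norm of $x^2P_2'$ in $R/(P_2)$. This norm is $-(uv-W)^2((u-v)^2+4W)$, so the determinant has valuation $\gamma$.

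Ties are resolved in favour of row 2 if $h>0$, and of row 1 if $h=0$. Pivot on an entry of least valuation, chosen by this rule, and clear the other entry in its row by a column operation. The remaining entry of that column has valuation $\gamma-\min(\alpha,\beta)$. Hence $e_{12}=\min(k,\alpha^*)$ and $e_{22}=\min(k,\beta^*)$. The convention on $\infty$ covers the zero matrix. ∎

*Example.* For $(\mathbb Z/p^2)^2$ we have $u=0$ and $v,w\in\{0,p,\dots,p^2-p\}$. If $w\ne0$, then $\beta=1<\alpha$ and $\gamma=3$, so the only condition is $v=0$. If $w=0$, every $v$ is allowed. There are therefore $2p-1$ solutions.

## 7. Proof of Theorem D, parts 1 and 2

**Mass formula.** By Lemmas 1 and 3, the first sum is $p^{n-r}/p^n=p^{-r}$. The second sum is an Euler product with local factors
$$\sum_\mu p^{-r(\mu)-s|\mu|}=\prod_{k\ge1}(1-p^{-1-ks})^{-1}.$$

**Upper bound.** There are $e^{O(\sqrt n)}$ partitions of $n$, and each has fewer than $p^n$ arrays.

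**Lower bound.** We may assume that $n$ exceeds an absolute constant. We construct many ideals lying between two nearby powers of $\mathfrak m$. Such ideals have small orbits.

Put $m=\lceil n^{1/3}\rceil$ and
$$n_r=\frac{r(r+1)}2+\sum_{l=1}^m\lceil lr/m\rceil .$$
Choose $r$ maximal with $n_r\le n$. Then $m\le r\le\sqrt{2n}$ and $n-n_r\le r+m\le2r$. Form a multiset from the $m$ numbers $\lceil lr/m\rceil$ and at most two further integers in $[1,r]$ with sum $n-n_r$. Let $d_j-1$ be the multiplicity of $j$ in it. This defines a partition $\mu$ of $n$ into $r$ distinct parts, with $\mu_1=r+s$ and $s\le m+2$.

Consider the arrays with $p\mid a_{ij}$ whenever $i<j$ and $d_i=\dots=d_{j-1}=1$. Such a pair $i,j$ lies in one of the intervals $(\lceil(l-1)r/m\rceil,\lceil lr/m\rceil]$. Each interval has at most $\lceil r/m\rceil$ elements, so there are at most $r^2/(2m)\le n^{2/3}$ such pairs. We therefore have at least $p^{\,n-r-n^{2/3}}$ arrays.

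For these arrays $\operatorname{val}a_{ij}+\mu_i-\mu_j\ge j-i+1$ for all $i\le j$. By (1) and induction, $P_j\in\mathfrak m^j$. As $\mu_{j+1}\ge r-j$, we get $J(a)\subseteq\mathfrak m^r$.

Put $P_j=x^{j-r}P_r$ for $j>r$. The elements $p^{r+s-j}P_j$, $0\le j\le r+s$, lie in $J(a)$, and they generate $\mathfrak m^{r+s}$ by Nakayama's lemma. Thus
$$\mathfrak m^{r+s}\subseteq J(a)\subseteq\mathfrak m^r .$$

If $g\equiv\tilde g\pmod{\mathfrak m^{s+1}}$, then $\varphi_g$ and $\varphi_{\tilde g}$ agree on $\mathfrak m^r/\mathfrak m^{r+s}$. So the orbit of $J(a)$ has at most $[x^2R:x^2R\cap\mathfrak m^{s+1}]=p^{\binom s2}$ elements. Therefore
$$\log_pA(p^n)\ge n-r-n^{2/3}-\binom{m+2}2\ge n-\tfrac32n^{2/3}-C\sqrt n .\qquad∎$$

## 8. Proof of Theorem D, part 3

We first bound the dimension of the set of ideals preserved by a vector field. Let $\mathcal H$ be the projective variety of ideals of colength $n$ in $\mathbb C[[x,y]]$. For a vector field $D$ vanishing at the origin, put $Z(D)=\{J\in\mathcal H:D(J)\subseteq J\}$.

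**Proposition 6.** *If $g\in\mathbb C[x,y]$ vanishes to order exactly $j\ge1$ at the origin, then*
$$\dim Z(g\partial_x)\le n-\frac n{2j+2}.$$

*Proof.* In this proof $R=\mathbb C[[x,y]]$, and we use Lemma 3 with $y$ in place of $p$.

*Step 1: reduction to $y^j\partial_x$.* Since $\mathcal H$ is projective, $\dim Z(D)$ is upper semicontinuous in $D$. It is unchanged by nonzero scalar factors and by linear changes of coordinates. Scaling both coordinates degenerates $g\partial_x$ to $g_j\partial_x$, where $g_j$ is the initial form of $g$.

In general linear coordinates $X,Y$ this field is $G(X,Y)(c_1\partial_X+c_2\partial_Y)$, with $c_1G(0,1)\ne0$. Replace $X$ by $tX$, multiply the field by $t$, and let $t\to0$. The limit is a nonzero multiple of $Y^j\partial_X$. So it suffices to treat $D=y^j\partial_x$.

For $J\in\mathcal H$ put $S=R/J$ and $V=(J:y)/J$. Choose a smooth irreducible locally closed $\mathcal Y\subseteq Z(D)$ of maximal dimension on which the type $\mu$ and the Jordan type of $x$ on $V$ are constant. Write
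$$\dim\mathcal Y=n-\ell,\qquad r=\dim V,\qquad \rho=\dim\operatorname{End}_{\mathbb C[x]}V .$$

*Step 2: $r+\rho\le2\ell$.* The arrays of type $\mu$ form an affine space of dimension $n-r$. The space $V$ has basis $v_l=y^{\mu_l-1}P_{l-1}$. By (1),
$$xv_l=v_{l+1}\quad\text{if }d_l=0,\qquad xv_l=\sum_{\mu_i>\mu_l}a_{il}(0)\,v_i\quad\text{if }d_l>0 .$$
So the matrix of $x$ on $V$ ranges over an affine space $\mathcal S$, and it is given by a coordinate projection from the space of arrays.

Group the basis into blocks of equal $\mu_l$, and reverse the order within each block. Then $\mathcal S$ lies in the space $\mathfrak n$ of strictly upper triangular matrices. Let $\mathfrak n^\circ\subseteq\mathfrak n$ be the open set where each diagonal block is a regular nilpotent matrix. Let $\mathcal B$ be the group of invertible upper triangular matrices fixing the last basis vector of each block.

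Conjugation gives a bijection $\mathcal B\times\mathcal S\to\mathfrak n^\circ$. Indeed, for $M\in\mathfrak n^\circ$, the required basis of a block of size $m$ with last vector $v$ is forced to be $M^{m-1}v,\dots,Mv,v$. Hence a conjugacy class $\mathcal O$ meets $\mathcal S$ and $\mathfrak n^\circ$ in the same codimension.

Our class has dimension $r^2-\rho$. Every nilpotent class satisfies $\dim(\mathcal O\cap\mathfrak n)=\frac12\dim\mathcal O$, by a theorem of Spaltenstein and Steinberg (see [CG, Section 3.3]). So the codimension is at least $\binom r2-\frac12(r^2-\rho)=\frac12(\rho-r)$. Thus $\ell\ge r+\frac12(\rho-r)$, as claimed.

*Step 3: a submodule containing the tangent space.* Fix $J\in\mathcal Y$. The tangent space $U$ of $\mathcal Y$ at $J$ is a subspace of $T=\operatorname{Hom}_R(J,S)$. The ideals $J\cap y^kR$ have constant codimension in $y^kR$ along $\mathcal Y$. Hence $U$ lies in the $R$-submodule
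$$T^+(J)=\{\psi\in T:\psi(J\cap y^kR)\subseteq y^kS\text{ for all }k\}.$$

We claim that $\dim T^+(J)\le n$. The ideal $K=(J:y)$ has colength $n-r$, and multiplication by $y$ identifies $R/K$ with $yS$. The rule $\psi(yf)=y\psi_1(f)$ defines a linear map $T^+(J)\to T^+(K)$, $\psi\mapsto\psi_1$. Since $J=yK+P_rR$, an element $\psi$ of its kernel is determined by $\psi(P_r)$. This value lies in $V$, because $yP_r\in yK$. So the kernel has dimension at most $r$, and the claim follows by induction on $n$.

*Step 4: conclusion.* By Step 3, $\dim T^+(J)/U\le\ell$. So $U'=\{\psi\in U:x\psi\in U\}$ has dimension at least $n-2\ell$.

Differentiating the condition $D(J)\subseteq J$ gives $\psi(Df)=D(\psi(f))$ for all $\psi\in U$ and $f\in J$. For $\psi\in U'$, apply this to both $\psi$ and $x\psi$. Since $Dx=y^j$, we get $y^j\psi=0$. Hence $\dim U'\le j\dim\ker(y|_T)$.

The exact sequence $0\to V\to J/yJ\to x^r\mathbb C[[x]]\to0$ of $\mathbb C[[x]]$-modules splits. So $\ker(y|_T)=\operatorname{Hom}(J/yJ,V)$ has dimension $r+\rho$. By Step 2,
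$$n-2\ell\le j(r+\rho)\le2j\ell,$$
which gives $\ell\ge n/(2j+2)$. ∎

We now return to $R=\mathbb Z_p[[x]]$. If $p>n$, every ideal of index $p^n$ has rank less than $p$. Lemmas 1 and 5 give
$$A(p^n)=p^{-n}\,\#\{(J,z):\ |R/J|=p^n,\ z\in R/J,\ x^2z\,\partial(J)\subseteq J\}.\tag{7}$$

We use the transfer theorem of Denef and Loeser, as stated in [CL, §2.11]: *for a first-order formula in the language of valued fields, the subsets of $\mathbb Q_p^m$ and $\mathbb F_p((y))^m$ that it defines have the same Haar measure for all but finitely many $p$.*

Fix $\mu$. Let the entries $a_{ij}$ with $d_j>0$ range over $\mathbb Z_p$, subject to the divisibility conditions on arrays. Let $z$ range over the polynomials of degree less than $r$. By the proof of Lemma 3, each pair $(J,z\bmod J)$ of type $\mu$ then arises from a set of parameters of measure $p^{-2n}$.

The condition in (7) is first-order in these parameters, because membership in $J(a)$ is tested by division by $P_r$ and by (3). All this remains true with any uniformiser in place of $p$ in (1). We may therefore treat the uniformiser as one more variable, which multiplies the measure by $p^{-1}-p^{-2}$ for both fields. By the transfer theorem, for large $p$ the right side of (7) is unchanged when $R$ is replaced by $\mathbb F_p[[x,y]]$.

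Every ideal of colength $n$ contains $(x,y)^n$. So we may let $z$ range over the polynomials in $x,y$ of degree less than $n$, an affine space of dimension $M=\binom{n+1}2$. We obtain
$$A(p^n)=p^{-M}\,\#\mathcal Z(\mathbb F_p),$$
where $\mathcal Z$ is the scheme of pairs $(z,J)$ with $x^2z\,\partial_x(J)\subseteq J$. It is of finite type over $\mathbb Z$. Hence, for large $p$,
$$A(p^n)\le C_n\,p^{\dim\mathcal Z_{\mathbb C}-M},$$
with $C_n$ depending only on $n$.

The polynomials $z$ of order $j-2$ form a set of codimension $\binom{j-1}2$. We count $z=0$ under $j=n+2$, since it imposes the same empty condition as $z=y^n$. Proposition 6 gives
$$\dim\mathcal Z_{\mathbb C}-M\le n-\min_{j\ge2}\left(\binom{j-1}2+\frac n{2j+2}\right).$$

With $k=j+1$, the expression being minimised is at least $\frac{k^2}2+\frac n{2k}-\frac{5k}2$. If $k>10n^{1/3}$, this exceeds $k^2/4>25n^{2/3}$. Otherwise it is at least $\frac32(n/2)^{2/3}-25n^{1/3}$, by the inequality of arithmetic and geometric means. Taking also $p\ge C_n$ proves part 3 with $C=26$. ∎
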